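\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Notation and Convention}
\newtheorem{reminder}[theorem]{Notation and Reminder}
\newtheorem{construction}[theorem]{Construction and Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem and Remark}

\newcommand\Tor{\operatorname{Tor}}
\newcommand\reg{\operatorname{reg}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\size{\operatorname{size}}

\begin{document}

\title[LINEAR MATRICES WITH THREE ROWS]{SYZYGIES OF MATRICES OF LINEAR FORMS WITH THREE ROWS}
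\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study matrices of linear forms in $N$ variables with a fixed number $g$ of rows. For $g=2$, the Kronecker--Weierstrass normal form leads to degree bounds for their syzygies which are linear in $N$. We show that for each $g\geq 3$, and over each field, the optimal bound is doubly exponential, of the form $2^{2^{N^{1-o(1)}}}$. This holds for the generating degree of the kernel, for the Castelnuovo-Mumford regularity of the cokernel, and for the first syzygies of the minors of any size between $2$ and $g$. More precisely, we attach to each homogeneous ideal a matrix with three rows, of almost the same size, whose syzygy degrees are essentially at least as large. We also construct linearly presented modules with three generators and of fixed dimension $\delta$ whose regularity is at least $N^{2^{c\delta}}$.
\end{abstract}

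\maketitle

\section{Introduction}

\noindent Let $S$ be a standard graded polynomial ring in $N$ variables over a field $K$. By a \textit{linear matrix} with $g$ rows we mean a matrix of linear forms, hence a homomorphism of graded modules
$$\varphi:S(-1)^e\longrightarrow S^g.$$
No restriction is imposed on the number $e$ of columns. A basic task is to find the least integers $m$ for which the following statements hold for all such $\varphi$:
\begin{itemize}
\item[${\rm (A}_m)$] The solutions of the system $\varphi\cdot f=0$ of $g$ equations are generated by vectors $f$ whose entries have degree $\leq m$.
\item[${\rm (B}_m)$] The Castelnuovo-Mumford regularity of $\Coker(\varphi)$ is at most $m$.
\end{itemize}
We denote these least integers by $\kappa_g(N)$ and $\rho_g(N)$, respectively.

Upper bounds for $\kappa_g(N)$ which are doubly exponential in $N$ go back to Hermann \cite{He}. Bounds of the same type for the regularity are found in Bayer-Mumford \cite{BM}, Caviglia-Sbarra \cite{CaS} and Chardin-Fall-Nagel \cite{ChFN}. By the work of Mayr-Meyer \cite{MM} and Bayer-Stillman \cite{BSt}, doubly exponential growth does occur for a single equation with non-linear coefficients, and Koh \cite{Ko} showed that quadratic coefficients suffice. These examples can be rewritten as linear matrices, but the number of rows then grows with $N$.

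Linear matrices with few rows behave much better in the known cases. For $g=1$ the Koszul complex gives $\rho_1(N)=0$. If $\Coker(\varphi)$ has dimension $\leq1$, its regularity is at most $g-1$, whatever $N$ is (see \cite[Corollary 2.4]{ChFN}). An estimate by the number of rows of a linear matrix is also at the heart of the regularity theorem for curves of Gruson-Lazarsfeld-Peskine \cite{GLP}. For $g=2$, Nguyen-Thieu-Vu \cite{NTV} computed the regularity of the ideal of $2$-minors from the Kronecker--Weierstrass normal form. It is unbounded, but grows only linearly. Their result easily implies that in characteristic $0$ (see Proposition~\ref{two})
$$\kappa_2(N)=N-2\quad\mbox{ and }\quad\rho_2(N)=N-3\qquad\mbox{ for all } N\geq5 .$$

For a fixed number $g\geq3$ of rows, these results leave a gap between a linear lower bound and a doubly exponential upper bound. As far as we know, it has not been decided whether the true growth is polynomial, exponential or doubly exponential. Our first main result answers this question (see Theorem~\ref{growth} (a)). All logarithms are taken to the base $2$.

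\begin{theorem}\label{intro1}
There are absolute constants $c>0$ and $N_0$ such that for each field $K$, each $g\geq3$ and each $N\geq N_0$ we have
$$2^{2^{cN/(\log N)^2}}\ \leq\ \kappa_g(N)\ \leq\ \rho_g(N)+1\ \leq\ 2^{2^{N+g-1}}.$$
\end{theorem}

So, for fixed $g\geq 3$, both $\log\log\kappa_g(N)$ and $\log\log\rho_g(N)$ are of the form $N^{1-o(1)}$. We do not know whether the factor $(\log N)^2$ can be removed (see Problem and Remark~\ref{prob}).

The same phenomenon occurs for the ideal $I_r(\varphi)$ generated by the $r$-minors of $\varphi$. For a finitely generated graded module $M$, let $t_j(M)$ denote the largest degree of a basis element of the $j$-th module in its minimal free resolution.

\begin{theorem}\label{intro2}
{\rm (See Theorem~\ref{growth} (b))} Let $g\geq3$, $2\leq r\leq g$ and $N\geq N_0$. Then there is a linear matrix $\varphi$ with $g$ rows in $N$ variables such that
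$$t_2\big(S/I_r(\varphi)\big)\geq 2^{2^{cN/(\log N)^2}}.$$
\end{theorem}

This covers all pairs $(g,r)$ except those with $r=1$ or $g\leq2$, which were discussed above. For $(g,r)=(3,2)$ it says that the quotients by linear forms of the coordinate rings of the Segre varieties $\mathbb{P}^2\times\mathbb{P}^n$ can have doubly exponential regularity.

Both theorems follow from a general construction, which shows that three rows are enough to imitate an arbitrary homogeneous ideal.

\begin{theorem}\label{intro3}
{\rm (See Theorem~\ref{simulation})} Let $I\subsetneq P=K[T_1,\ldots,T_n]$ be generated by forms of degree $\leq D$ which have $s\geq1$ terms altogether. Then there is a linear matrix $\varphi$ with three rows in at most $3n+81sD\lceil\log(2sD)\rceil^2$ variables such that
$$t_j\big(\Coker(\varphi)\big)\geq t_j(P/I)-D\quad\mbox{ for all } j\geq0.$$
\end{theorem}

Finally, we consider cokernels of fixed dimension $\delta$. The upper bounds of \cite{ChFN} depend doubly exponentially on $\delta$. This feature, too, is unavoidable already for three rows.

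\begin{theorem}\label{intro4}
{\rm (See Corollary~\ref{dimcor})} There are absolute constants $c>0$ and $\delta_0$ with the following property. For each $\delta\geq\delta_0$ there are infinitely many $N$ for which some linear matrix $\varphi$ with three rows in $N$ variables satisfies
$$\dim\big(\Coker(\varphi)\big)=\delta\quad\mbox{ and }\quad\reg\big(\Coker(\varphi)\big)\geq N^{2^{c\delta}}.$$
\end{theorem}

Our approach is to label the rows of a given linear matrix by distinct monomials of equal degree in a few parameters $u_1,\ldots,u_k$. Its cokernel then becomes a direct summand of a symmetric algebra over $K[u_1,\ldots,u_k]$. This algebra is in turn obtained by localization from a linear matrix with only $k+1$ rows. Products of several factors are split into linear steps by the classical linearization trick of Higman \cite{Hi}. To compare syzygies before and after localization we use one of the two degrees in a bigraded resolution, as in the theory of $x$-regularity of Aramova-Crona-De Negri \cite{ACN} and R\"omer \cite{Ro}. The jump between two and three rows parallels the theorem of Gelfand-Ponomarev \cite{GP} that the classification of pairs of commuting matrices is wild, although we make no use of that theorem.

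\section{Bigraded Modules and Linearization}

\noindent In this section we fix our notation, prove a comparison lemma for the syzygies of a bigraded module and its localizations, and use it to pass from ideals to linear matrices with many rows.

\begin{convention}\label{conv}
(A) The field $K$ is arbitrary. If $M$ is a finitely generated graded module over a standard graded polynomial ring $S$, we set
$$t_j(M):=\sup\{p\in\mathbb{Z}\mid \Tor_j^S(K,M)_p\neq0\},\qquad \reg(M):=\sup_j\big(t_j(M)-j\big).$$
These numbers do not change if we adjoin variables to $S$ and extend scalars accordingly. Recall that $\reg(M)$ is also the supremum of all $p+i$ with $H^i_{S_+}(M)_p\neq0$.

\noindent (B) Let $\varphi$ be a linear matrix and let $M:=\Coker(\varphi)$. After constant column operations we may assume that the non-zero columns of $\varphi$ are linearly independent over $K$. They then form a minimal presentation of $M$. Hence, if $t_2(M)\neq-\infty$, the largest degree of the entries of a minimal generator of $\Ker(\varphi)$ is $t_2(M)-1$. In particular
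$$\kappa_g(N)\leq\rho_g(N)+1.$$

\noindent (C) Each entry of $\varphi$ is a linear combination of the variables. We write $\size(\varphi)$ for the total number of non-zero terms in all entries. We often describe $\varphi$ by naming a basis of $S^g$ and listing the columns as relations among these basis elements.

\noindent (D) A \textit{bigraded polynomial ring} has \textit{main variables} of bidegree $(1,0)$ and \textit{auxiliary variables} of bidegree $(0,1)$. We speak of the \textit{first} and the \textit{second degree} of a bihomogeneous element. The numbers $t_j$ always refer to the total degree. Koszul homology with respect to a sequence $\underline{x}$ is denoted by $H_j(\underline{x};\bullet)$.
\end{convention}

\begin{lemma}\label{local}
Let $S$ be a bigraded polynomial ring with main variables $\underline{x}$, and let $w$ be an auxiliary variable. Let $E$ be a finitely generated bigraded $S$-module whose generators have second degree $\geq-D$. If $H_j(\underline{x};E_w)$ is non-zero in first degree $p$, then
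$$t_j(E)\geq p-D.$$
\end{lemma}

\begin{proof}
Let $F_\bullet$ be the minimal bigraded free resolution of $E$. Since $F_0$ vanishes in all second degrees $<-D$, so does each $F_j$, by induction on $j$. Koszul homology commutes with localization, and $w$ has first degree $0$. Therefore
$$H_j(\underline{x};E)\cong\Tor_j^S\big(S/(\underline{x}),E\big)$$
is non-zero in first degree $p$. This module is a subquotient of $F_j/(\underline{x})F_j$, and $S/(\underline{x})$ is concentrated in first degree $0$. So $F_j$ has a basis element of bidegree $(p,b)$ with $b\geq-D$. Its total degree is at least $p-D$.
\end{proof}

The next result is a graded form of Higman's trick.

\begin{lemma}\label{linearize}
Let $I\subsetneq P=K[T_1,\ldots,T_n]$ be generated by forms of degree $\leq D$ which have $s\geq1$ terms altogether. Then there is a linear matrix $\theta$ in $n+1$ variables, with at most $sD$ rows, such that $\size(\theta)\leq2sD$ and
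$$t_j\big(\Coker(\theta)\big)\geq t_j(P/I)-D\quad\mbox{ for all } j\geq0.$$
\end{lemma}

\begin{proof}
Write each monomial which occurs in the given forms as a word in $T_1,\ldots,T_n$, with non-decreasing indices. These words are not empty, as $I\neq P$. Let $\mathcal{W}$ be the set of their proper initial segments, including the empty word $\emptyset$. It has at most $1+s(D-1)\leq sD$ elements.

Consider $P[w]$, with main variables $\underline{T}=T_1,\ldots,T_n$ and auxiliary variable $w$. For each $\alpha\in\mathcal{W}$, of length $|\alpha|$, take a basis element $e_\alpha$ of bidegree $(|\alpha|,-|\alpha|)$, hence of total degree $0$. Let $\theta$ have the following columns:
\begin{itemize}
\item[\rm{(1)}] $w\,e_{\alpha T_i}-T_i\,e_\alpha$, for each non-empty word $\alpha T_i\in\mathcal{W}$;
\item[\rm{(2)}] $\sum c_{\alpha,i}T_i\,e_\alpha$, for each of the given forms $f=\sum c_{\alpha,i}\,\alpha T_i$.
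\end{itemize}
All columns are bihomogeneous, and $\size(\theta)\leq2s(D-1)+s\leq2sD$.

After inverting $w$, the relations (1) just eliminate the elements $e_\alpha$ with $\alpha\neq\emptyset$, by means of $e_\alpha=w^{-|\alpha|}\alpha\,e_\emptyset$. The relation (2) then becomes $w^{1-\deg f}f\,e_\emptyset$. Thus
$$\Coker(\theta)_w\cong(P/I)[w,w^{-1}].$$
As $H_j(\underline{T};P/I)\cong\Tor_j^P(K,P/I)$, we conclude by Lemma~\ref{local}.
\end{proof}

\section{Reducing the Number of Rows}

\noindent This section contains our main construction. We first attach an algebra to a linear matrix. Then we realize this algebra, up to localization, as a cokernel and as a determinantal ring of matrices with few rows.

\begin{construction}\label{algebra}
(A) Let $\theta$ be a linear matrix over $P=K[T_1,\ldots,T_n]$ with $g$ rows and with entries
$$\theta_{a\nu}=\sum_{i=1}^n c_{ia\nu}T_i\qquad(1\leq a\leq g).$$
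Let $\sigma:=\size(\theta)$. Choose integers $k,\ell\geq1$ with
$$\binom{k+\ell-1}{\ell}\geq g,$$
and choose distinct monomials $\mu_1,\ldots,\mu_g$ of degree $\ell$ in $R:=K[u_1,\ldots,u_k]$. We set
$$A:=R[T_1,\ldots,T_n]\Big/\Big(\sum_{a=1}^g\mu_a\theta_{a\nu}\ \Big|\ \nu \mbox{ a column index}\Big).$$
We give each $T_i$ first degree $1$ and each $u_b$ first degree $0$.

The defining equations of $A$ are also homogeneous of degree $\ell$ in $u_1,\ldots,u_k$. So $A$ is the direct sum of its components with respect to this latter degree, and these are graded $P$-modules. The component of degree $\ell$ is the direct sum of $\Coker(\theta)$ and a free module, whose basis consists of the unused monomials of degree $\ell$. Hence:
\begin{equation}\label{summand}
\Coker(\theta)\mbox{ is a direct summand of the graded $P$-module } A.
\end{equation}

\noindent (B) We now give a presentation of $A$ which has degree $\leq1$ in the $u_b$. Let $(i,a)$ be one of the at most $\sigma$ pairs for which $T_i$ occurs in the $a$-th row of $\theta$. Write $\mu_a=u_{b(a,1)}\cdots u_{b(a,\ell)}$, introduce new variables $z_{ia1},\ldots,z_{ia\ell}$, and set $z_{ia0}:=T_i$. Let $\underline{x}$ be the sequence of all $T_i$ and all these new variables. Its length is at most $n+\sigma\ell$. Consider the following bilinear forms in $\underline{x}$ and $y_0,\ldots,y_k$:
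\begin{itemize}
\item[\rm{(1)}] $z_{iap}\,y_0-z_{ia(p-1)}\,y_{b(a,p)}$, for all such pairs $(i,a)$ and $1\leq p\leq\ell$;
\item[\rm{(2)}] $\sum_{i,a}c_{ia\nu}\,z_{ia\ell}\,y_0$, for all column indices $\nu$.
\end{itemize}
Let $\mathcal{B}$ denote the list of these forms. They have at most $2\sigma\ell+\sigma\leq3\sigma\ell$ terms altogether.

Substitute $(1,u_1,\ldots,u_k)$ for $(y_0,\ldots,y_k)$. Then the forms (1) eliminate the new variables and give $z_{ia\ell}=\mu_aT_i$. The forms (2) become the defining equations of $A$. Therefore
\begin{equation}\label{present}
A\cong R[\underline{x}]\big/\big(\beta(\underline{x};1,u_1,\ldots,u_k)\mid\beta\in\mathcal{B}\big).
\end{equation}

\noindent (C) Let $w_0,\ldots,w_k$ be further variables. We identify $u_b$ with $w_b/w_0$, so that $A[w_0,w_0^{-1}]$ becomes an algebra over $P[w_0,\ldots,w_k]$.

Let $S$ be a bigraded polynomial ring whose auxiliary variables are $w_0,\ldots,w_k$ and whose main variables include $T_1,\ldots,T_n$. Let $E$ be a bigraded $S$-module generated by finitely many elements of bidegree $(0,0)$. We say that $E$ \textit{realizes} $A$ if there is an isomorphism of $P[w_0,\ldots,w_k]$-modules
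$$E_{w_0}\cong A[w_0,w_0^{-1}]$$
which preserves first degrees, and under which each main variable acts as multiplication by an $R$-linear combination of $T_1,\ldots,T_n$.
\end{construction}

\begin{lemma}\label{realize}
If $E$ realizes $A$, then $t_j(E)\geq t_j\big(\Coker(\theta)\big)$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Let $\underline{T},\underline{z}$ be the main variables of $S$. The images of the members of $\underline{z}$ in $A$ are $R$-linear combinations of $\underline{T}$. So, an invertible matrix over $R$ transforms the sequence $\underline{T},\underline{z}$ in $A$ into the sequence $\underline{T},0,\ldots,0$. This matrix has entries of first degree $0$. It follows that $H_j(\underline{T};A)[w_0,w_0^{-1}]$ is a direct summand of $H_j(\underline{T},\underline{z};E_{w_0})$, compatibly with first degrees. By (\ref{summand}), $\Tor_j^P(K,\Coker(\theta))$ is a direct summand of $H_j(\underline{T};A)$. Now apply Lemma~\ref{local} with $D=0$.
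\end{proof}

\begin{proposition}\label{compress}
In the notation of Construction and Remark~\ref{algebra}, the following statements hold.
\begin{itemize}
\item[\rm{(a)}] There is a linear matrix $\varphi$ with $k+1$ rows over a bigraded polynomial ring $S$ in at most $n+\sigma\ell+k+1$ variables, with $\size(\varphi)\leq3\sigma\ell+2k$, such that both $\Coker(\varphi)$ and $S/I_{k+1}(\varphi)$ realize $A$.
\item[\rm{(b)}] There is a linear matrix $\psi$ with $k+1$ rows over a bigraded polynomial ring $S'$ in at most $(k+1)(n+\sigma\ell+1)$ variables such that $S'/I_2(\psi)$ realizes $A$.
\end{itemize}
In both cases, each column involves only main variables or only auxiliary variables.
\end{proposition}

\begin{proof}
(a): Let $S:=K[\underline{x},w_0,\ldots,w_k]$, with main variables $\underline{x}$. Let $e_0,\ldots,e_k$ be basis elements of bidegree $(0,0)$, and let $\varphi$ have the columns
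$$\beta(\underline{x};e_0,\ldots,e_k)\quad(\beta\in\mathcal{B})\qquad\mbox{ and }\qquad w_0e_b-w_be_0\quad(1\leq b\leq k).$$
The bounds on the size and on the number of variables are clear. We have $S_{w_0}=R[\underline{x}][w_0,w_0^{-1}]$. Over this ring, the last $k$ columns eliminate $e_1,\ldots,e_k$ by means of $e_b=u_be_0$. Hence
$$\Coker(\varphi)_{w_0}\cong S_{w_0}\big/\big(\beta(\underline{x};1,u_1,\ldots,u_k)\mid\beta\in\mathcal{B}\big),$$
and $\Coker(\varphi)$ realizes $A$ by (\ref{present}).

The ideal $I_{k+1}(\varphi)$ is the zeroth Fitting ideal of $\Coker(\varphi)$. Fitting ideals commute with localization, and the zeroth Fitting ideal of a cyclic module is its annihilator. So $S/I_{k+1}(\varphi)$ has the same localization at $w_0$ as $\Coker(\varphi)$.
\smallskip

\noindent (b): For each member $x$ of $\underline{x}$, take main variables $x^{(0)},\ldots,x^{(k)}$, and identify $x^{(0)}$ with $x$. Let $\Psi$ be the generic matrix with the columns $(x^{(0)},\ldots,x^{(k)})^{\rm t}$ and the additional column $(w_0,\ldots,w_k)^{\rm t}$. Let $\widetilde{S}$ be the polynomial ring in the entries of $\Psi$. For $\beta\in\mathcal{B}$, let $\widetilde\beta\in\widetilde{S}$ be the linear form obtained by replacing each product $xy_b$ by $x^{(b)}$. Set
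$$S':=\widetilde{S}/(\widetilde\beta\mid\beta\in\mathcal{B}),$$
and let $\psi$ be the image of $\Psi$ over $S'$. None of the forms $\widetilde\beta$ involves a variable $w_b$ or a variable $T_i=T_i^{(0)}$. So $S'$ is a bigraded polynomial ring with auxiliary variables $w_0,\ldots,w_k$, and we can choose its main variables such that they include $T_1,\ldots,T_n$.

After inverting $w_0$, the ideal $I_2(\Psi)$ is generated by the elements $x^{(b)}-u_bx$. Modulo these, $\widetilde\beta$ becomes $\beta(\underline{x};1,u_1,\ldots,u_k)$. Thus $S'/I_2(\psi)$ realizes $A$, again by (\ref{present}).
\end{proof}

With $k=2$ we reach three rows in one step, but this forces $\ell\geq g-1$. It is much more economical to pass first to a logarithmic number of rows.

\begin{theorem}\label{simulation}
Let $I\subsetneq P=K[T_1,\ldots,T_n]$ be generated by forms of degree $\leq D$ which have $s\geq1$ terms altogether. Let $S$ be a polynomial ring in
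$$N\geq3n+81sD\lceil\log(2sD)\rceil^2$$
variables, and let $g\geq3$.
\begin{itemize}
\item[\rm{(a)}] There is a linear matrix $\varphi$ over $S$ with $g$ rows such that
$$t_j\big(\Coker(\varphi)\big)\geq t_j(P/I)-D\quad\mbox{ for all } j\geq0.$$
\item[\rm{(b)}] For each $r$ with $2\leq r\leq g$ there is a linear matrix $\chi$ over $S$ with $g$ rows such that
$$t_j\big(S/I_r(\chi)\big)\geq t_j(P/I)-D\quad\mbox{ for all } j\geq0.$$
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to find such matrices in at most $N$ variables. Set $L:=\lceil\log(2sD)\rceil\geq1$ and let $\theta_0$ be the matrix of Lemma~\ref{linearize}. As $\binom{2L}{L}\geq2^L\geq sD$, we may apply Proposition~\ref{compress} (a) to $\theta_0$ with $k=L+1$ and $\ell=L$. We get a linear matrix $\theta_1$ with $L+2$ rows, in at most
$$(n+1)+2sDL+L+2\leq n+6sDL$$
variables, such that
$$\size(\theta_1)\leq6sDL+2L+2\leq10sDL.$$
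By Lemmas~\ref{linearize} and \ref{realize} we have $t_j(\Coker(\theta_1))\geq t_j(P/I)-D$ for all $j$.

We now forget the bigrading and apply Construction and Remark~\ref{algebra} to $\theta_1$, with $k=2$ and $\ell=L+1\leq2L$. This is allowed, as there are $L+2$ monomials of degree $L+1$ in two variables. Let $A$ be the resulting algebra. The sequence $\underline{x}$ has length at most
$$n+6sDL+20sDL^2\leq n+26sDL^2.$$
Let $\varphi$ and $\psi$ be the matrices with three rows given by Proposition~\ref{compress}. Each of them involves at most $3(n+26sDL^2+1)\leq N$ variables.
\smallskip

\noindent (a): By Lemma~\ref{realize}, the matrix $\varphi$ proves our claim for $g=3$. If $g>3$, we add zero rows. This adds a free summand to the cokernel.
\smallskip

\noindent (b): Let $\mathbf{1}_p$ denote the identity matrix with $p$ rows. If $r=g$, let $\chi$ be the block diagonal matrix $\varphi\oplus w_0\mathbf{1}_{g-3}$. Then $I_g(\chi)_{w_0}=I_3(\varphi)_{w_0}$. If $r<g$, let $\chi$ be obtained from $\psi\oplus w_0\mathbf{1}_{r-2}$ by adding $g-r-1$ zero rows. Then $I_r(\chi)_{w_0}=I_2(\psi)_{w_0}$. In both cases $I_r(\chi)$ is a bigraded ideal whose quotient ring realizes $A$. We conclude by Lemma~\ref{realize}.
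\end{proof}

\section{Bounds for Kernels, Cokernels and Minors}

\noindent We now combine Theorem~\ref{simulation} with the known bounds for ideals, in order to prove Theorems~\ref{intro1} and \ref{intro2}. We begin by stating these bounds in the form in which we need them.

\begin{reminder}\label{known}
(A) (Mayr-Meyer \cite{MM}, in the homogeneous form of Bayer-Stillman \cite{BSt}; see also \cite{BM}.) There is an absolute constant $C\in\mathbb{N}$ with the following property. For all $m\geq1$ and $d\geq2$ there is a polynomial ring $P$ over $K$ in at most $Cm$ variables and a homogeneous ideal $I_{m,d}\subsetneq P$ such that
\begin{itemize}
\item[\rm{(1)}] $I_{m,d}$ is generated by at most $Cm$ monomials and binomials of degree $\leq Cd$;
\item[\rm{(2)}] $t_2(P/I_{m,d})\geq d^{2^m}$.
\end{itemize}

\noindent (B) (Caviglia-Sbarra \cite{CaS}.) If $J$ is an ideal generated by forms of degree $\leq D$ in a polynomial ring in $n\geq2$ variables over $K$, then $\reg(J)\leq(2D)^{2^{n-2}}$.
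\end{reminder}

\begin{theorem}\label{growth}
There are absolute constants $c>0$ and $N_0$ such that for all $g\geq3$ and all $N\geq N_0$ the following statements hold.
\begin{itemize}
\item[\rm{(a)}] $2^{2^{cN/(\log N)^2}}\leq\kappa_g(N)\leq\rho_g(N)+1\leq2^{2^{N+g-1}}$.
\item[\rm{(b)}] For each $r$ with $2\leq r\leq g$ there is a linear matrix $\chi$ with $g$ rows over the polynomial ring $S$ in $N$ variables such that
$$t_2\big(S/I_r(\chi)\big)\geq2^{2^{cN/(\log N)^2}}.$$
\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{simulation} to the ideal $I_{m,2}$. Here $n\leq Cm$ and $s\leq2Cm$, and we may take $D=2C$. So there is an absolute constant $C'\geq2$ such that the theorem applies whenever $N\geq C'm(\log 2m)^2$. For large $N$, this condition is satisfied by
$$m:=\Big\lfloor\frac{N}{C'(\log N)^2}\Big\rfloor.$$
We obtain matrices $\varphi$ and $\chi$ with $g$ rows such that $t_2(\Coker(\varphi))$ and $t_2(S/I_r(\chi))$ are at least $2^{2^m}-2C$. In view of Notation and Convention~\ref{conv} (B), this proves statement (b) and the first two inequalities of statement (a), with $c:=1/(2C')$ and a suitable $N_0$.

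For the last inequality we use Nagata's idealization. Let $\varphi$ be any linear matrix over $S$ with $g$ rows, and let $M:=\Coker(\varphi)$. Let $J\subset S[y_1,\ldots,y_g]$ be generated by $(y_1,\ldots,y_g)^2$ and the entries of $(y_1,\ldots,y_g)\cdot\varphi$. As a graded $S$-module, the quotient by $J$ is $S\oplus M(-1)$. Computing regularity by local cohomology, we get $\reg(J)=\reg(M)+2$. Since $J$ is generated by quadrics in $N+g$ variables, Notation and Reminder~\ref{known} (B) yields
$$\reg(M)+2\leq4^{2^{N+g-2}}=2^{2^{N+g-1}}.$$
\end{proof}

\begin{remark}
By Notation and Reminder~\ref{known} (B), each linear matrix $\chi$ in $N$ variables satisfies $\reg(I_r(\chi))\leq(2r)^{2^{N-2}}$. So, for fixed $r$, statement (b) is optimal up to a factor of order $(\log N)^2$ in the second exponent, just as statement (a) is for fixed $g$.
\end{remark}

\section{Cokernels of Fixed Dimension}

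\noindent The construction of Section 3 gives no control over the part of the support on which $w_0$ vanishes. In this section we replace the ring of parameters by an Artinian ring. This costs more variables, but no localization is needed, and we can describe the resulting module completely.

\begin{theorem}\label{dimthm}
Let $M$ be the cokernel of a linear matrix $\theta$ with $g\geq2$ rows over $P=K[T_1,\ldots,T_\delta]$. Then there is a linear matrix with three rows in at most $\delta g(g+1)/2$ variables whose cokernel $M'$ satisfies
$$\dim(M')=\delta\quad\mbox{ and }\quad\reg(M)\leq\reg(M')\leq\max\{\reg(M),1\}.$$
\end{theorem}

\begin{proof}
Let $R:=K[u,v]/(u,v)^g$, and consider the algebra
$$A:=R[T_1,\ldots,T_\delta]\Big/\Big(\sum_{a=1}^gu^{a-1}v^{g-a}\,\theta_{a\nu}\ \Big|\ \nu\mbox{ a column index}\Big),$$
graded by the degree in the $T_i$. Decomposing $A$ by the degree in $u,v$, we get an isomorphism of graded $P$-modules
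\begin{equation}\label{split}
A\cong P^{g(g-1)/2}\oplus M.
\end{equation}
Let $V:=A_1$. It is an $R$-module with $\dim_K(V)\leq\delta g(g+1)/2$, and $A=\Sym_R(V)$, because the defining equations are linear in the $T_i$.

Let $S:=\Sym_K(V)$. The classes of $T_1,\ldots,T_\delta$ in $V$ are linearly independent over $K$, so that $P\subset S$. Moreover $A$ is a finitely generated graded $S$-module with $S_+A=P_+A$. Hence its local cohomology and its dimension are the same over $S$ and over $P$. By (\ref{split}) we get $\dim(A)=\delta$ and $\reg(A)=\reg(M)$.

Let $M'$ be the $S$-module with generators $e_0,e_1,e_2$ of degree $0$ and with the linear relations
$$z\,e_1-(uz)\,e_0\qquad\mbox{ and }\qquad z\,e_2-(vz)\,e_0\qquad(z\in V).$$
Here $uz$ and $vz$ are elements of $V=S_1$, and it is enough to let $z$ run through a basis. Sending $e_0,e_1,e_2$ to $1,u,v$, we obtain a homomorphism of graded $S$-modules $\epsilon:M'\to A$. It is injective in degree $0$, as $g\geq2$.

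We claim that $\epsilon$ is bijective in each degree $p\geq1$. The relations show that the map $S_p\to M'_p$ given by $f\mapsto fe_0$ is surjective. For $z,z'\in V$ they also give
$$(uz)z'e_0=zz'e_1=z(uz')e_0\quad\mbox{ and }\quad(vz)z'e_0=zz'e_2=z(vz')e_0.$$
As $u$ and $v$ generate the $K$-algebra $R$, the map $S_p\to M'_p$ factors through $\Sym_R^p(V)=A_p$. The resulting surjection $A_p\to M'_p$, followed by $\epsilon$, is the identity of $A_p$. This proves our claim.

So, we have an exact sequence $0\to M'\to A\to Q\to0$, in which $Q$ is concentrated in degree $0$. Therefore $\dim(M')=\delta$, and
$$\reg(A)\leq\max\{\reg(M'),0\}=\reg(M')\leq\max\{\reg(A),1\}.$$
\end{proof}

\begin{corollary}\label{dimcor}
There are absolute constants $c>0$ and $\delta_0$ such that for each $\delta\geq\delta_0$ there are infinitely many $N$ with the following property: some linear matrix with three rows in $N$ variables has a cokernel of dimension $\delta$ and of regularity at least $N^{2^{c\delta}}$.
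\end{corollary}

\begin{proof}
Let $\delta\geq C$ and $m:=\lfloor\delta/C\rfloor$. Let $d$ be large in terms of $\delta$, and set $D:=Cd$. We consider the ideal $I:=I_{m,d}$ of Notation and Reminder~\ref{known} (A) in a polynomial ring $P$ with exactly $\delta$ variables. Then $\reg(P/I)\geq d^{2^m}-2>D$. Let
$$M:=(P/I)_{\geq D}(D).$$
As $I$ is generated in degrees $\leq D$, the module $M$ is the quotient of the linearly presented module $(P_+)^D(D)$ by a submodule generated in degree $0$. Hence $M$ is the cokernel of a linear matrix with at most $(D+1)^{\delta-1}$ rows. The quotient of $P/I$ by $M(-D)$ vanishes in all degrees $\geq D$. Therefore
$$\reg(M)\geq\reg(P/I)-D\geq d^{2^{m-1}}.$$
In particular, the matrix has at least two rows.

Theorem~\ref{dimthm} gives a linear matrix with three rows in
$$N\leq\delta(D+1)^{2\delta-2}\leq d^{2\delta}$$
variables, whose cokernel has dimension $\delta$ and regularity at least $d^{2^{m-1}}\geq N^{2^{m-2}/\delta}$. As $\rho_3(N)$ is finite for each $N$, the number $N$ tends to infinity with $d$. Finally, $2^{m-2}/\delta\geq2^{\delta/(2C)}$ for all large $\delta$.
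\end{proof}

\section{Examples and Problems}

\noindent In this last section we show that the number three in our results is optimal, by deducing from \cite{NTV} the exact bounds for two rows. Then we give an interpretation in terms of differential equations and state what remains open.

\begin{reminder}\label{kron}
(A) (Nguyen-Thieu-Vu \cite{NTV}.) Let $K$ be algebraically closed and of characteristic $0$. Up to constant row and column operations, a linear matrix $\chi$ with two rows is a concatenation of nilpotent blocks, Jordan blocks and scroll blocks, in disjoint sets of independent linear forms. A nilpotent block in $p$ variables has the shape
$$\begin{pmatrix}0&x_1&\cdots&x_{p-1}&x_p\\x_1&x_2&\cdots&x_p&0\end{pmatrix},$$
and a scroll block involves at least two variables. We have $\reg(S/I_2(\chi))\leq1$, unless there are both a non-zero nilpotent block and a scroll block. In that case, the regularity is at most the largest number of variables in a nilpotent block.

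\noindent (B) Let $M$ be the cokernel of a linear matrix $\varphi$ with two rows, and let $e_1,e_2$ be its generators. After constant column operations, the second row of $\varphi$ consists of $q$ independent linear forms, followed by zeros. Let $\chi$ be the matrix of the first $q$ columns, and let $\mathfrak{l}$ be the ideal generated by the entries of the other columns. The syzygies of independent linear forms are generated by the Koszul relations. So the annihilator of $e_1$ is $\mathfrak{l}+I_2(\chi)$, and we have an exact sequence
\begin{equation}\label{tworows}
0\longrightarrow S/\big(\mathfrak{l}+I_2(\chi)\big)\longrightarrow M\longrightarrow M/Se_1\longrightarrow0.
\end{equation}
Here $M/Se_1$ is the quotient of $S$ by $q$ linear forms, and has regularity $0$.
\end{reminder}

\begin{example}\label{extwo}
(Compare \cite{NTV}.) Let $N=p+3$ with $p\geq2$, let $S=K[x_1,\ldots,x_{p+1},a,b]$, and let $M$ be the cokernel of
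$$\begin{pmatrix}a&0&x_1&\cdots&x_p&x_{p+1}\\b&x_1&x_2&\cdots&x_{p+1}&0\end{pmatrix}.$$
Here $\mathfrak{l}=(x_{p+1})$. The first module $B$ in (\ref{tworows}) is the quotient of $K[x_1,\ldots,x_p,a,b]$ by $(x_1,\ldots,x_p)^2$ and by the $p+1$ quadrics
$$x_1a,\qquad x_ib-x_{i+1}a\quad(1\leq i<p),\qquad x_pb.$$
Let $Q:=(x_1,\ldots,x_p)B$ and $P:=K[a,b]$. The module $Q$ is annihilated by all $x_i$. Over $P$, it has finite length and the Buchsbaum-Rim resolution
$$0\longrightarrow P(-p-2)\longrightarrow P(-2)^{p+1}\longrightarrow P(-1)^p\longrightarrow Q\longrightarrow0.$$
Hence $\Tor_2^S(K,Q)_{p+2}\neq0$. Both $B/Q$ and $M/B$ have linear resolutions, so that their third Tor modules are concentrated in degree $3<p+2$. It follows that
$$t_2(M)\geq p+2=N-1.$$
\end{example}

\begin{proposition}\label{two}
If $K$ has characteristic $0$ and $N\geq5$, then $\kappa_2(N)=N-2$ and $\rho_2(N)=N-3$.
\end{proposition}

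\begin{proof}
By Example~\ref{extwo} and Notation and Convention~\ref{conv} (B) we have
$$N-2\leq\kappa_2(N)\leq\rho_2(N)+1.$$
So, by (\ref{tworows}), it suffices to show that $B:=S/(\mathfrak{l}+I_2(\chi))$ always has regularity $\leq N-3$. We may assume that $K$ is algebraically closed.

Suppose first that $\mathfrak{l}=0$. The second row of $\chi$ has independent entries. In a matrix with a nilpotent block, each linear combination of the two rows has dependent entries. So $\chi$ has no such block, and $\reg(B)\leq1$.

Suppose now that $\mathfrak{l}\neq0$. Then $B$ is defined by the $2$-minors of a matrix with two rows in at most $N-1$ variables. If this matrix has a scroll block, each nilpotent block involves at most $N-3$ variables. We conclude by Notation and Reminder~\ref{kron} (A).
\end{proof}

\begin{remark}
Let $K=\mathbb{R}$ or $\mathbb{C}$. A linear matrix $\varphi$ with $g$ rows defines a first order system with constant coefficients
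$$\sum_{a=1}^g\varphi_{a\nu}(\partial_1,\ldots,\partial_N)f_a=h_\nu\qquad(1\leq\nu\leq e)$$
for $g$ unknown functions $f_a$. The elements of $\Ker(\varphi)$ are the compatibility conditions on the right hand sides $h_\nu$. The regularity of $\Coker(\varphi)$ is the number of prolongations after which the symbol becomes involutive (see \cite{Mal}). By Theorem~\ref{growth}, both the order of the compatibility conditions and this number of prolongations can be as large as $2^{2^{N^{1-o(1)}}}$ for three unknown functions. By Proposition~\ref{two}, both are less than $N$ for two unknown functions and $N\geq5$.
\end{remark}

\begin{problem}\label{prob}
(A) Theorem~\ref{growth} determines $\log\log\rho_3(N)$ only up to a factor of order $(\log N)^2$. We could not decide the following question.
\begin{itemize}
\item[\rm{(P)}] \textit{Is there a constant $c>0$ such that $\rho_3(N)\geq2^{2^{cN}}$ for all large $N$?}
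\end{itemize}

\noindent (B) By Theorem~\ref{dimthm} we have
$$\rho_3(N)\leq\rho_g(N)\leq\rho_3\big(Ng(g+1)/2\big)\quad\mbox{ for all } g\geq3.$$
So the answer to (P) does not change if three is replaced by any larger fixed number of rows.
\end{problem}

\end{document}
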